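\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\hd}{\hat{d}}
\newcommand{\hdel}{\hat{\delta}}
\newcommand{\LT}{\mathcal{L}(T)}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Shallow sets and phylogenetic forests:\\ a short proof of Mossel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a binary tree with $n$ leaves and edge lengths between $f$ and $g$. Suppose that the leaf distances up to $M$ are known with error less than $\eps<f/2$. A theorem of Mossel states that one can then compute, in polynomial time, a forest of at most $1+\frac{60n}{\sqrt2}2^{-(M-\eps)/2g}$ disjoint subtrees of $T$ covering the leaves, together with their edge lengths to within $2\eps$.

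We give a short, self-contained proof of this theorem with these constants. The leaves are grouped by greedy merging, before any topology is computed, and the tree on each group is found by picking cherries. No local trees are glued and no splits are extended. The argument reaches the stated exponent $M/2g$, which neither the original algorithm nor its simplification by Daskalakis, Mossel and Roch attains.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Distance methods in phylogeny infer an evolutionary tree from estimates of the distances between its leaves; see \cite{SS} for background. Short sequences give good estimates only for short distances. Erd\H{o}s, Steel, Sz\'ekely and Warnow \cite{ESSW} showed that distances of the order of the depth of the tree suffice to recover all of it. Mossel \cite{M} asked what can be recovered from less. His answer is a forest with few components, from which the true tree arises by the following operation.

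\begin{Definition}
To {\em add an edge} to a forest, choose an attachment point in each of two of its trees and join the two points. An isolated leaf is its own attachment point. In any other tree the attachment point is a new vertex subdividing an edge.
\end{Definition}

The proof in \cite{M} builds a tree on a small ball around each leaf, and proves a super-tree theorem in order to glue the trees that overlap. A variant that needs no prior bounds on the edge lengths appears in \cite{DHJMMR}. The simplest earlier approach that we know is that of Daskalakis, Mossel and Roch \cite{DMR}, which also handles very short edges. They join two leaves when their estimated distance is below roughly $M/2$. In each component of this graph they find partial splits along every short path, extend these to splits of the whole component, and assemble a tree from the splits.

The arguments of \cite{M} and \cite{DMR} both give up a constant fraction of the radius $M$ in order to make the local pieces fit together. On a balanced tree their algorithms return at least $n2^{-M/12g}$ and $n2^{-M/4g}$ trees respectively (see the appendix). They therefore give a bound of the form $1+O(n2^{-\Omega(M/g)})$, but not the exponent $M/2g$ stated in \cite[Theorem 2.1]{M}.

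Here we prove the theorem as stated, by a shorter route. Call a set of leaves {\em shallow} if, from each vertex of the subtree that it spans, every direction in that subtree leads to a leaf within distance $M/2$. Two leaves found in this way from the same vertex are within $M$ of each other, so their distance is known. The point is that a union of two shallow sets is shallow as soon as each has a leaf within $M/2$ of the subtree spanned by the other. This can be tested without knowing either subtree, and the radius $M/2$ does not grow when the step is repeated. So we merge sets for as long as we can.

The argument is divided as follows.
\begin{itemize}
\item Section \ref{sec:def} states the theorem and recalls the four-point formula, which is the only tool that we need.
\item Section \ref{sec:disjoint} shows that a partition with no two parts close to each other has few parts. The distortion plays no role there.
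\item Section \ref{sec:shallow} recovers the tree on a shallow set. Cherries are recognized by one inequality.
\item Section \ref{sec:merge} gives the merging rule and proves the theorem.
\end{itemize}

\noindent{\bf Attribution:}
The theorem and the argument for Lemma \ref{lem:forest} are from \cite{M}. The four-point method goes back to Buneman \cite{B}, and the use of nearby leaves in every direction is the idea behind the short quartets of \cite{ESSW}. Finding the partition before the trees is the plan of \cite{DMR}. Growing a forest by pairwise merges appears in \cite{MHR}, with a different rule and with topologies maintained throughout. Cherry picking by four-point comparisons is classical \cite{ST}, and the minimum update in Section \ref{sec:shallow} is that of single-linkage clustering. No result of these papers is used in the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
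\section{Definitions and the main theorem} \label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $T$ is a tree whose internal vertices have degree $3$, and $\LT$ is its set of $n\ge2$ labeled leaves. Each edge $e$ has a length $d(e)$ with $0<f\le d(e)\le g$. We write $[u,v]$ for the path from $u$ to $v$ and $d(u,v)$ for its length. For sets of vertices $X$ and $Y$, we write $d(X,Y)$ for the least distance between them. Subtrees are {\em disjoint} if they have no common vertex.

The {\em span} $\spn S$ of a nonempty set $S\subseteq\LT$ is the smallest subtree of $T$ containing $S$. Suppressing its vertices of degree $2$ gives the binary tree $T|S$. An edge $e$ of $T|S$ is thus a path of $T$, and $d(e)$ denotes the length of that path.

\begin{Definition}
Let $0<\eps<M$. A symmetric function $\hd:\LT\times\LT\to[0,\infty]$ is an {\em $(\eps,M)$ distortion} of $d$ if its finite entries satisfy $|\hd(x,y)-d(x,y)|<\eps$, and $\hd(x,y)$ is finite whenever $d(x,y)\le M$.
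\end{Definition}

We may and do take $\hd(x,x)=0$.

\begin{Theorem} \label{thm:main}
Let $\hd$ be an $(\eps,M)$ distortion of $d$, where $\eps<f/2$. From $\hd$, $\eps$ and $M$ one can compute, in $O(n^5)$ operations, a partition $L_1,\ldots,L_\alpha$ of $\LT$, the trees $T_\beta=T|L_\beta$, and a number $\hd(e)>0$ for each edge $e$ of these trees, with the following properties.
\begin{itemize}
\item The spans $\spn{L_\beta}$ are pairwise disjoint, and adding $\alpha-1$ suitable edges to the forest $T_1,\ldots,T_\alpha$ gives $T$.
\item The number of trees satisfies
\begin{equation} \label{eq:alpha}
\alpha\;\le\;\Big\lfloor 1+16\,n\,2^{-\frac{M-6\eps}{2g}}\Big\rfloor
\;\le\;\Big\lfloor 1+\frac{60\,n}{\sqrt2}\,2^{-\frac{M-\eps}{2g}}\Big\rfloor .
\end{equation}
\item Every edge $e$ of the forest has $|\hd(e)-d(e)|<2\eps$.
\end{itemize}
\end{Theorem}

This contains \cite[Theorem 2.1]{M}, whose hypothesis $M>7\eps$ is not needed. The application to sequence data in \cite{M} uses only the statement of that theorem, so we do not repeat it. From now on $\hd$ is as in Theorem \ref{thm:main}.

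\medskip
\noindent{\bf The four-point formula.}
For leaves $a,a',b,b'$, not necessarily distinct, put
\[
\delta(a,a';b,b')=\tfrac12\big(d(a,b)+d(a',b')-d(a,a')-d(b,b')\big).
\]
If $[a,a']$ and $[b,b']$ are disjoint, then $[a,b]$ and $[a',b']$ both run through the path joining them, and all other lengths cancel. In this case
\begin{equation} \label{eq:four}
\delta(a,a';b,b')=d\big([a,a'],[b,b']\big)\ge f>2\eps .
\end{equation}
Define $\hdel$ by the same formula with $\hd$ in place of $d$ if the four entries are finite, and put $\hdel=\infty$ otherwise. Whenever $\hdel$ is finite,
\begin{equation} \label{eq:err}
|\hdel-\delta|<2\eps,\qquad\mbox{and}\qquad |\hdel-\delta|<3\eps/2\quad\mbox{if } a=a'.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Disjoint and separated subtrees} \label{sec:disjoint}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

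In this section $L_1,\ldots,L_\alpha$ is any partition of $\LT$.

\begin{Lemma} \label{lem:forest}
If the spans $\spn{L_\beta}$ are pairwise disjoint, then $T$ arises from the trees $T|L_\beta$ by adding $\alpha-1$ edges.
\end{Lemma}

\begin{proof}
If $\alpha>1$, take parts $P\ne Q$ whose spans are closest, and let $[p,q]$ be the path joining $\spn P$ to $\spn Q$. A third span meeting this path would be closer to $\spn P$ than $\spn Q$ is. So the spans remain disjoint when $P$ and $Q$ are replaced by $P\cup Q$. Since $T$ is binary, either $P=\{p\}$ or $p$ has degree $2$ in $\spn P$, and likewise for $q$. Hence $T|(P\cup Q)$ arises from $T|P$ and $T|Q$ by adding one edge. Now use induction on $\alpha$.
\end{proof}

The next lemma bounds the size of the forest.

\begin{Lemma} \label{lem:count}
Let $r$ be a real number. Suppose that every two distinct parts $P,Q$ satisfy $d(P,\spn Q)>r$ or $d(Q,\spn P)>r$. Then $\alpha\le1+16\,n\,2^{-r/g}$.
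\end{Lemma}

\begin{proof}
Root $T$ at a new vertex in the middle of an edge, so that every non-leaf vertex has two children. We delete leaves in rounds, keeping the tree itself fixed. Call a vertex {\em live} if there is an undeleted leaf at or below it. A vertex is a {\em fork} if it has two live children, and {\em thin} if it has exactly one.

As long as the undeleted leaves meet two or more parts, choose a lowest vertex $v$ such that the undeleted leaves below $v$ meet two or more parts. The two children of $v$ divide these leaves into sets $A$ and $B$. By the choice of $v$, each of these lies within one part, so both are nonempty and the two parts differ. By hypothesis we may name them so that $d(A,\spn B)>r$. Let $k$ be the number of thin vertices below $v$.

Walk from $v$ down into $A$ along live vertices, entering at each subsequent fork a child that has at most half of that fork's undeleted leaves. We reach a leaf $a\in A$ after at most $\log_2|A|$ such forks. Walk also from $v$ down towards $B$, along live vertices, until the next fork or leaf $w$. Then $w\in\spn B$. The interior of $[a,w]$ consists of $v$, at most $\log_2|A|$ other forks, and at most $k$ thin vertices. Since edges have length at most $g$,
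\begin{equation} \label{eq:round}
r/g<\log_2|A|+k+2 .
\end{equation}
End the round by deleting $A\cup B$.

Let $t$ be the number of rounds. Each round deletes leaves from two parts, and the leaves left at the end lie in at most one part, so $\alpha\le2t+1$. We may assume that $t\ge1$. Initially no vertex is thin. Round $i$ destroys the $k_i$ thin vertices that it counts. It creates at most one, since the only vertex that can become thin is the lowest ancestor of $v$ that stays live. Hence $\sum_i k_i\le t$. The sets $A_i$ are disjoint, so averaging (\ref{eq:round}) and using the concavity of the logarithm gives
\[
r/g<\log_2(n/t)+3 .
\]
Thus $t<8\,n\,2^{-r/g}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees on shallow sets} \label{sec:shallow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em branch} of $\spn S$ at a vertex $u$ is a component of $\spn S-u$. There is one for each edge of $\spn S$ at $u$.

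\begin{Definition}
A nonempty set $S\subseteq\LT$ is {\em shallow at} a vertex $u$ of $\spn S$ if every branch at $u$ contains a leaf of $S$ within distance $M/2$ of $u$. It is {\em shallow} if it is shallow at every vertex of $\spn S$, including those of degree $1$ or $2$.
\end{Definition}

Singletons are shallow. Larger shallow sets come from the following closure property.

\begin{Lemma} \label{lem:union}
Let $P$ and $Q$ be shallow. If their spans meet, or if both $d(P,\spn Q)$ and $d(Q,\spn P)$ are at most $M/2$, then $P\cup Q$ is shallow.
\end{Lemma}

\begin{proof}
A branch of $\spn{P\cup Q}$ that is entered along an edge of $\spn P$ or $\spn Q$ already contains the required leaf. If the spans meet, there are no other edges. Otherwise the other edges form the path $[p,q]$ joining $\spn P$ to $\spn Q$. By hypothesis some leaf of $P$ is within $M/2$ of $q$, and some leaf of $Q$ is within $M/2$ of $p$. These two leaves serve every edge of $[p,q]$, one for each direction.
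\end{proof}

\begin{Theorem} \label{thm:tree}
Given a shallow set $S$, one can compute in $O(|S|^5)$ operations the tree $T|S$ and, for each of its edges $e$, a number $\hd(e)>0$ with $|\hd(e)-d(e)|<2\eps$.
\end{Theorem}

We will remove one leaf at a time, so we need hypotheses that survive a removal. Let $D$ be a symmetric function on pairs of distinct leaves of $S$, possibly infinite, and put $\bar D=\min(D,M+\eps)$. Call $(S,D)$ {\em admissible} if $S$ is shallow at every vertex of degree $3$ in $\spn S$, and on all pairs
\begin{equation} \label{eq:adm}
D>d-\eps\qquad\mbox{and}\qquad \bar D<d+\eps .
\end{equation}
If $S$ is shallow then $(S,\hd)$ is admissible. On a pair with $d\le M$, the second inequality forces $\bar D=D$, and hence $D<d+\eps$.

A {\em cherry} is a pair of leaves with a common neighbor.

\begin{Lemma} \label{lem:cherry}
Let $(S,D)$ be admissible and $|S|\ge4$. Two distinct leaves $x,y\in S$ form a cherry of $T|S$ if and only if
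\begin{equation} \label{eq:cherry}
D(x,y)+\bar D(x',y')<D(x,x')+D(y,y')
\end{equation}
for all distinct $x',y'\in S\setminus\{x,y\}$.
\end{Lemma}

\begin{proof}
Let $u$ and $v$ be the neighbors of $x$ and $y$ in $T|S$. Shallowness at $u$ and $v$ gives $d(x,u)\le M/2$ and $d(y,v)\le M/2$.

Suppose that $u=v$. Then $d(x,y)\le M$, and $[x,y]$ is disjoint from $[x',y']$. By (\ref{eq:adm}), and by (\ref{eq:four}) applied to $\delta(x,y;x',y')$,
\begin{align*}
D(x,y)+\bar D(x',y')&<d(x,y)+d(x',y')+2\eps\\
&<d(x,x')+d(y,y')-2\eps<D(x,x')+D(y,y').
\end{align*}

Suppose that $u\ne v$, so that $d(u,v)>2\eps$. In the branch at $u$ containing neither $x$ nor $y$, choose a leaf $x'$ with $s=d(u,x')\le M/2$. Choose $y'$ at $v$ in the same way, with $s'=d(v,y')\le M/2$. Then $d(x,x')$ and $d(y,y')$ are at most $M$. Moreover $D(x',y')>s+s'+d(u,v)-\eps$ and $M\ge s+s'$, so $\bar D(x',y')\ge s+s'+\eps$. Therefore
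\begin{align*}
D(x,y)+\bar D(x',y')&>d(x,y)+s+s'\\
&=d(x,x')+d(y,y')+d(u,v)>D(x,x')+D(y,y'),
\end{align*}
and (\ref{eq:cherry}) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
We compute $T|S$ from any admissible pair $(S,D)$. If $|S|\le3$ there is only one possible tree. Otherwise a cherry $x,y$ exists, and Lemma \ref{lem:cherry} finds one in $O(|S|^4)$ operations. Replace $x$ and $y$ by a single label, whose entry against each other leaf $z$ is
\[
\min\{D(x,z),D(y,z)\}.
\]
This step is symmetric in $x$ and $y$. For the analysis we may therefore assume that $x$ is at least as close as $y$ to their common neighbor, and regard the new label as $x$.

The resulting pair on $S\setminus\{y\}$ is admissible. Indeed, at each remaining vertex of degree $3$, the leaf $x$ lies in the same branch as $y$ did and is no farther away. The first inequality in (\ref{eq:adm}) persists because $d(y,z)\ge d(x,z)$, and the second because the new entry is at most $D(x,z)$. So we compute $T|(S\setminus\{y\})$ recursively, and then replace the newly labeled leaf by the cherry $x,y$.

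Now let $e=(u,v)$ be an edge of $T|S$, for the original shallow set $S$. Take leaves $a,a'$, one from each of the two branches at $u$ that avoid $v$; if $u$ is a leaf, take $a=a'=u$. Take $b,b'$ at $v$ in the same way. By (\ref{eq:four}), $\delta(a,a';b,b')=d(e)>2\eps$. We search the $O(|S|^4)$ choices for one with $\hdel(a,a';b,b')$ finite, and call this value $\hd(e)$. By (\ref{eq:err}) it has the required properties.

Such a choice exists. By shallowness we can first pick $a$ within $M/2$ of $v$ and $b'$ within $M/2$ of $u$, and then $a'$ within $M/2$ of $u$ and $b$ within $M/2$ of $v$. Now $a,a',b'$ are all within $M/2$ of $u$, and $a,b,b'$ are all within $M/2$ of $v$. So the four distances in $\delta(a,a';b,b')$ are at most $M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Merging under a distorted metric} \label{sec:merge}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

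It remains to test the two hypotheses of Lemma \ref{lem:union} using $\hd$. For disjoint sets of leaves $P$ and $Q$, say that
\begin{itemize}
\item $P$ {\em crosses} $Q$ if $\hdel(a,a';b,b')<0$ for some $a,a'\in P$ and $b,b'\in Q$;
\item $P$ {\em sees} $Q$ if $\hdel(a,a;b,b')\le(M-3\eps)/2$ for some $a\in P$ and $b,b'\in Q$.
\end{itemize}

\begin{Lemma} \label{lem:tests}
Let $P$ and $Q$ be shallow sets with no common leaf.
\begin{itemize}
\item[(i)] $P$ crosses $Q$ if and only if $\spn P$ meets $\spn Q$.
\item[(ii)] If $P$ sees $Q$, then $d(P,\spn Q)\le M/2$.
\item[(iii)] If $d(P,\spn Q)\le M/2-3\eps$, then $P$ sees $Q$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If the spans are disjoint, then every $\hdel(a,a';b,b')$ in question is positive, by (\ref{eq:four}) and (\ref{eq:err}). Suppose that they share a vertex. It is not a leaf of $T$, so each span contains at least two of its three edges, and the spans share an edge $(u,v)$. Choose $a\in P$ and $b\in Q$ on the side of $u$, within $M/2$ of $v$. Choose $a'\in P$ and $b'\in Q$ on the side of $v$, within $M/2$ of $u$. All four leaves are within $M/2$ of $u$, so $\hdel(a,a';b,b')$ is finite. The paths $[a,b]$ and $[a',b']$ are disjoint, so
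\[
\delta(a,a';b,b')=-\delta(a,b;a',b')<-2\eps .
\]
By (\ref{eq:err}), $\hdel(a,a';b,b')<0$.

(ii) If $a,b,b'$ show that $P$ sees $Q$, then by (\ref{eq:four}) and (\ref{eq:err}),
\[
d(P,\spn Q)\le d(a,[b,b'])=\delta(a,a;b,b')<(M-3\eps)/2+3\eps/2=M/2 .
\]

(iii) Let $a\in P$ and $u\in\spn Q$ satisfy $d(a,u)\le M/2-3\eps$. If $u$ is a leaf, put $b=b'=u$. Otherwise choose $b,b'\in Q$ in two different branches at $u$, both within $M/2$ of $u$. The leaves $a,b,b'$ are within $M/2$ of $u$, so $\hdel(a,a;b,b')$ is finite. Since $u\in[b,b']$,
\[
\hdel(a,a;b,b')<d(a,[b,b'])+3\eps/2\le d(a,u)+3\eps/2\le(M-3\eps)/2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with the partition of $\LT$ into singletons, and apply the following rule for as long as possible.
\begin{quote}
{\em If one part crosses another, or if two parts see each other, replace the two by their union.}
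\end{quote}
There are fewer than $n$ merges, and one scan of all quadruples of leaves finds the next merge or shows that there is none. This takes $O(n^5)$ operations. Let $L_1,\ldots,L_\alpha$ be the final partition.

By Lemma \ref{lem:tests}(i),(ii) and Lemma \ref{lem:union}, all parts are shallow at all times. So Theorem \ref{thm:tree} gives the trees $T|L_\beta$ and their edge lengths in $O(n^5)$ further operations.

No final part crosses another. By Lemma \ref{lem:tests}(i) the spans are pairwise disjoint, and by Lemma \ref{lem:forest} adding $\alpha-1$ edges gives $T$.

No two final parts see each other. By Lemma \ref{lem:tests}(iii), Lemma \ref{lem:count} applies with $r=M/2-3\eps$. As $\alpha$ is an integer, this is the first inequality in (\ref{eq:alpha}). The second holds because $\eps<g/2$, so that
\[
16\cdot2^{5\eps/2g}<16\cdot2^{5/4}<39<60/\sqrt2 . \qedhere
\]
\end{proof}

\appendix
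%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The exponent in earlier algorithms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This appendix justifies the comparison in the introduction and is not part of the proof. Let all edges of $T$ have length $g$, let every leaf lie $h$ edges from a central vertex, where $2gh>M$, and take $\hd=d$. For $0\le\rho\le M$, the relation $d(x,y)\le\rho$ divides the leaves into classes of size $2^{\lfloor\rho/2g\rfloor}$, whose spans are disjoint.

The algorithm of \cite[Section 5]{M} starts from the balls of radius $\rho=(M-7\eps)/6$ about the leaves, and glues those whose spans share an edge. Here the balls are exactly the classes, so no two different balls are glued and at least $n2^{-M/12g}$ trees are returned. The last step of the proof there takes a path between leaves with $\hd\le M$ to lie in one output tree, which fails in this example. Using $\rho$ in that step changes the constant in the exponent, and leaves intact the $\Omega(M/g)$ form announced in the abstract of \cite{M}.

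The algorithm of \cite[Section 2]{DMR} returns one tree for each component of the graph of pairs with $\hd<m$, where $m<M/2$. Each component lies in a class for $\rho=M/2$, so at least $n2^{-M/4g}$ trees are returned. Once $M/g$ is large enough, both counts exceed the bound (\ref{eq:alpha}). On the other hand, \cite{DMR} allows arbitrarily short edges and specifies which edges are recovered; Theorem \ref{thm:main}, like Mossel's statement, does neither.

\end{document}
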